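\documentclass[reprint,prd,nofootinbib,amsmath,amssymb,aps,floatfix]{revtex4-1}
\usepackage{hyperref}
\newcommand{\gev}{\ensuremath{\,\mathrm{GeV}}}
\newcommand{\plab}{p_{\rm lab}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title{An exact sum rule for the factorizable fraction of\\ charge exchange meson production at high energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peripheral meson production is usually analyzed under the assumption that factorizable Regge poles dominate. The evidence comes from fits, which do not bound the part of the amplitude that the poles miss. We show that fixed-$t$ analyticity determines this part exactly. For arbitrary spins and masses, the non-factorizable fraction of the energy-averaged cross section is given in closed form by the unpolarized high-energy cross sections and one integral of each helicity amplitude over the resonance region. No model for cuts or daughters is needed. The same integrals give the best vector and tensor residues without a fit. We bound the propagated errors and extend the result to arbitrary trajectories. If a pole reproduces the cross section, and matches the amplitudes below a momentum $p_{\max}$ to accuracy $\epsilon$, the non-factorizable fraction above $p_0\gg p_{\max}$ is at most about $2\pi\epsilon\,p_0/p_{\max}$. We prove that this law, including its coefficient, is the best that analyticity and crossing allow. The results are analytic, and the sum rule is not evaluated on data here.
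\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Searches for hybrid mesons at GlueX, CLAS12 and COMPASS treat the meson and baryon vertices of a peripheral reaction as independent. This is justified when a Regge pole dominates, because its residue factorizes~\cite{Collins}. The size of everything else, including cuts and lower trajectories, is a systematic uncertainty of such searches.

Nys {\it et al.}~\cite{Nys} addressed this question with a global fit to 23 reactions with $\plab\geq5\gev$. They concluded that factorization is reliable up to $-t\approx0.5$, $0.8$ and $0.6\gev^2$ for $\rho$, $a_2$ and strangeness exchange, respectively. They presented this description as qualitative. They also found that the residues are not uniquely determined once SU(3) symmetry and exchange degeneracy (EXD) are relaxed. Recent fits to photoproduction include spin observables, which constrain the relative phases within a chosen parametrization~\cite{Shastry}. Joint decay distributions have been proposed as a test of the product form at a given energy~\cite{Mathieu26}.

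Analyticity gives further information. Finite-energy sum rules (FESR's)~\cite{DHS} and their continuous-moment versions~\cite{LiuOkubo,Olsson} relate resonance-region integrals to an assumed high-energy form. They have been combined with fits to cross sections~\cite{BargerPhillips,Mathieu15}. Fixed-$t$ amplitude analyses fit analytic expansions to the data, subject to a smoothness penalty~\cite{Pietarinen}. Sum rules combined with unitarity give inequalities between low and high energies~\cite{Savit}. For quark-hadron duality, Caprini, Golterman and Peris derived a {\it lower} bound on the distance between a true amplitude and its asymptotic approximation~\cite{CGP}. A lower bound can refute pole dominance. Establishing it requires an {\it upper} bound, and to our knowledge no model-independent one has been given.

In this work we determine the distance itself. Let $f$ be the mean squared difference between the true helicity amplitudes and the closest factorized pair of vector and tensor poles, divided by the mean squared amplitude $S$. We show that at each $t$
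\begin{equation}\label{eq:intro}
f=1-\frac{g_+^2+g_-^2}{S}\,.
\end{equation}
Here $S$ is an integral of unpolarized high-energy cross sections. The numbers $g_\pm$ are the largest singular values of two matrices of low-energy integrals, and the singular vectors are the residues. The reason is that, with a suitable weight in energy, the interference between a Regge pole and the unknown amplitude is the integral of an analytic function. It can then be moved entirely into the resonance region.

The tools are classical. We use a conformal variable~\cite{CutkoskyDeo}, sum rules of continuous-moment type, and the optimal low-rank approximation of a matrix~\cite{EY}. Bounding omitted terms by the unsaturated part of a quadratic sum rule is the idea behind unitarity bounds on form factors~\cite{Okubo,BGL}. Extremal problems with values given on one arc and a modulus bound on the other are studied in Ref.~\cite{BLS}. What is new is Eq.~\eqref{eq:intro}, the resulting formula for the residues, and the optimal bound on how far in energy pole dominance can be established.

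Section~\ref{sec:formalism} states the assumptions and derives the sum rules. Section~\ref{sec:constrained} treats poles on a common trajectory, and Section~\ref{sec:unconstrained} removes this restriction. Uncertainties are the subject of Section~\ref{sec:reach}, and Section~\ref{sec:conclusions} concludes. The Appendices contain the kinematics, the treatment of the unphysical region, the extremal amplitudes, and explicit formulas for $\pi^-p\to\pi^0n$.

\section{Formalism}\label{sec:formalism}

Consider $1+2\to3+4$ at fixed $t<0$, with mesons $1,3$ and baryons $2,4$. As energy variable we take
\begin{equation}\label{eq:z}
z=\frac{-t(s-u)-(m_1^2-m_3^2)(m_2^2-m_4^2)}{T_{13}T_{24}}\,,
\end{equation}
where $T_{ik}^2=[t-(m_i+m_k)^2][t-(m_i-m_k)^2]$ and $T_{ik}>0$. Up to a sign, $z$ is the cosine of the $t$-channel scattering angle. The reaction is physical for $z>1$, and its line-reversed partner $\bar3+2\to\bar1+4$ is physical for $z<-1$.

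Let $G(z)$ be the matrix of $t$-channel helicity amplitudes. Its rows are labeled by the meson helicities and its columns by the baryon helicities. We write $\nm{G}^2=\tr G^\dagger G$. The crossing matrix is real and orthogonal in the physical regions~\cite{TW}, so that
\begin{equation}\label{eq:xs}
\nm{G}^2=64\pi\, n_{\rm in}\, s\,|\vec p_1|^2\,\frac{\dd\sigma}{\dd t}\qquad(z>1)\,.
\end{equation}
Here $n_{\rm in}$ counts the initial helicity states and $\vec p_1$ is the center-of-mass momentum. For $z<-1$ the same formula holds with the variables and cross section of the line-reversed reaction.

We fix a trial trajectory value $\alpha=\alpha(t)<1$ and a cutoff $N>1$. For $|z|<N$ the amplitudes are to be taken from partial-wave analyses (PWA). For $|z|>N$ only Eq.~\eqref{eq:xs} is used. We make two assumptions.
\begin{enumerate}
\item[(i)] $G$ is holomorphic for $\Im z>0$. It is continuous up to the real axis, except at finitely many points of $(-N,N)$.
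\item[(ii)] $\nm{G}=O(|z|^\gamma)$ at large $|z|$ in the closed upper half plane, for some $\gamma<\alpha+\frac12$.
\end{enumerate}
The first is the analyticity used in every FESR. The second makes the integrals below converge, and is weakened in Section~\ref{sec:reach}. Neither requires that a Regge pole be present.

Poles with signature $\tau=\pm1$, slope $\alpha'$ and real residues $\beta^\tau$ contribute at large $s$
\begin{equation}
-\frac{\pi\alpha'}{2}\sum_\tau\beta^\tau\,\frac{\tau+e^{-i\pi\alpha}}{\sin\pi\alpha}\Big(\frac{s}{s_0}\Big)^{\alpha}=C\Big(\frac{-is}{s_0}\Big)^{\alpha},
\end{equation}
where
\begin{equation}\label{eq:C}
C=\frac{\pi\alpha'}{2}\left[-\frac{\beta^+}{\sin(\pi\alpha/2)}+\frac{i\beta^-}{\cos(\pi\alpha/2)}\right].
\end{equation}
Thus tensor exchange gives the real part of $C$ and vector exchange the imaginary part. The $s$-channel residues of Ref.~\cite{Nys} follow from $\beta^\tau$ by a real rotation at each vertex, which preserves factorization.

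We now introduce
\begin{equation}
q=\sqrt{z^2-1}\,,\quad r=\sqrt{z^2-N^2}\,,\quad Q=\sqrt{N^2-1}\,,
\end{equation}
with $q,r\sim z$ at infinity in the upper half plane. The reduced amplitude is
\begin{equation}\label{eq:F}
F(z)=\frac{G(z)}{(-i\kappa q)^{\alpha}}\,,\qquad\kappa=\frac{T_{13}T_{24}}{-2t\,s_0}\,.
\end{equation}
Since $\kappa q=(s/s_0)[1+O(1/s)]$, we define the pole term at finite energy by $F=C$. Other conventions differ at relative order $1/s$ and are covered by Section~\ref{sec:unconstrained}.

The weight in energy comes from the conformal variable
\begin{equation}\label{eq:w}
w=\frac{Q}{q+r}\,,\qquad w'\equiv\frac{\dd w}{\dd z}=-\frac{z\,w}{q\,r}\,.
\end{equation}
As $z$ runs from $N$ to $\infty$, $w$ falls from $1$ to $0$. As $z$ runs from $-\infty$ to $-N$, it falls from $0$ to $-1$. We define the high-energy average and the mean squared amplitude by
\begin{equation}\label{eq:S}
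\av{X}=\frac12\int_{-1}^{1}X\,\dd w\,,\qquad S=\av{\nm{F}^2}\,.
\end{equation}
Because $\nm{F}=\nm{G}/|\kappa q|^\alpha$, the number $S$ is fixed by unpolarized cross sections. It is finite by (ii).

Let $P_n$ be a Legendre polynomial. The function $P_n(w)Fw'$ is holomorphic in the upper half plane and is $O(|z|^{\gamma-\alpha-2})$. Its integral over a large semicircle therefore tends to zero. By Cauchy's theorem, its integrals over $|z|<N$ and $|z|>N$ cancel. The latter equals $-\int_{-1}^1P_nF\,\dd w$, and hence
\begin{align}\label{eq:cn}
c_n&\equiv\sqrt{2n+1}\,\av{P_nF}\nonumber\\
&=\frac{\sqrt{2n+1}}{2}\int_{-N}^{N}P_n(w)\,F\,w'\,\dd z\,.
\end{align}
The path passes above any singular point, so Born poles are included. Unlike a conventional FESR, Eq.~\eqref{eq:cn} involves no approximation of the high-energy amplitude.

The functions $\sqrt{2n+1}\,P_n$ are orthonormal and complete for the average~\eqref{eq:S}. For $F_L=\sum_{n\le L}\sqrt{2n+1}\,c_nP_n(w)$, Parseval's identity gives
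\begin{equation}\label{eq:parseval}
R_L^2\equiv\av{\nm{F-F_L}^2}=S-\sum_{n=0}^{L}\nm{c_n}^2\xrightarrow[L\to\infty]{}0\,.
\end{equation}
The low-energy amplitudes thus give an approximation $F_L$ to the high-energy amplitudes, phases included. The cross sections give the exact error of that approximation.

\section{Constrained analysis}\label{sec:constrained}

\subsection{Constraints}

Factorization relates different reactions as well as different helicities. We therefore choose a set of meson vertices and a set of baryon vertices, and assemble the reactions formed by all pairs into one block matrix $F$. An example is $\{\pi K\}\times\{N\Lambda,N\Sigma\}$. A single reaction is also allowed. Each block has its own $z$ and $N$ and is regarded as a function of the common variable $w$. Equations~\eqref{eq:cn} and~\eqref{eq:parseval} hold for each block, and hence for the whole matrix.

We take the vector and tensor poles to share the trajectory $\alpha$ (weak EXD), as in the constrained fit of Ref.~\cite{Nys}. This is no restriction when only one of them couples, as in $\pi^-p\to\pi^0n$ or $\pi^-p\to\eta n$. We impose neither SU(3), nor equality of the residues, nor any form for their $t$-dependence. The factorized pole amplitudes are the constant matrices in
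\begin{equation}\label{eq:R}
\mathcal R=\{\ba_+\bb_+^T+i\,\ba_-\bb_-^T:\ \ba_\pm\in U_\pm,\ \bb_\pm\in V_\pm\}\,.
\end{equation}
The real vector spaces $U_\pm$ and $V_\pm$ contain the meson and baryon residues allowed by parity, $G$ parity and isospin. Any further linear relation can be tested by making these spaces smaller.

The non-factorizable fraction is
\begin{equation}\label{eq:fdef}
f=\frac1S\min_{C\in\mathcal R}\av{\nm{F-C}^2}\,.
\end{equation}
It lies between $0$ and $1$. It counts everything that the two poles cannot describe, including cuts, daughters, unnatural exchanges and direct-channel resonances above the cutoff.

\subsection{Results}

Let $\Pi_U$ denote the orthogonal projector on $U$, and define
\begin{equation}
M_+=\Pi_{U_+}(\Re c_0)\Pi_{V_+},\quad M_-=\Pi_{U_-}(\Im c_0)\Pi_{V_-}.
\end{equation}
Let $g_\pm$ be the largest singular value of $M_\pm$, with unit singular vectors $\hat\ba_\pm$ and $\hat\bb_\pm$. Our main result is the following.

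{\it For every amplitude obeying (i) and (ii),}
\begin{equation}\label{eq:main}
f=1-\frac{g^2}{S}\,,\qquad g^2=g_+^2+g_-^2\,,
\end{equation}
{\it and the minimum in Eq.~\eqref{eq:fdef} is attained at}
\begin{equation}\label{eq:residues}
C_*=g_+\hat\ba_+\hat\bb_+^T+i\,g_-\hat\ba_-\hat\bb_-^T\,.
\end{equation}
{\it It is unique unless a nonzero $g_\pm$ is a repeated singular value of $M_\pm$.}

To prove this, note that $\av{F}=c_0$. For any constant $C$,
\begin{equation}\label{eq:dist}
\av{\nm{F-C}^2}=S-2\Re\tr(C^\dagger c_0)+\nm{C}^2\,.
\end{equation}
Write $C\in\mathcal R$ as $x_+\ba_+\bb_+^T+ix_-\ba_-\bb_-^T$, with unit vectors and $x_\pm\geq0$. The right-hand side becomes
\begin{equation}
S+\sum_\pm\left(x_\pm^2-2x_\pm\,\ba_\pm^TM_\pm\bb_\pm\right).
\end{equation}
The maximum of $\ba_\pm^TM_\pm\bb_\pm$ is $g_\pm$, and it is reached precisely at leading pairs of singular vectors. Minimizing over $x_\pm$ gives $x_\pm=g_\pm$, which completes the proof.

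The first consequence is the inequality $S\geq g^2$. The resonance region sets a floor on the averaged high-energy cross section. {\it The floor is reached if and only if the amplitude equals a factorized pole amplitude at all $|z|>N$.} One number thus tests all helicities, energies and reactions in the set. Violations of different origin cannot cancel in it.

The two kinds of violation can also be separated,
\begin{equation}
fS=\left(S-\nm{c_0}^2\right)+\left(\nm{c_0}^2-g^2\right).
\end{equation}
Both terms are non-negative. The first is the departure from the energy dependence of a pole. The second is the failure of the mean amplitude to have the form~\eqref{eq:R}.

Equation~\eqref{eq:residues} removes an ambiguity of fits to unpolarized differential cross sections. These are unchanged if $\bb_+$ and $\bb_-$ undergo a common $t$-dependent rotation in the helicity space of one vertex. Such fits separate flip from non-flip couplings only through the assumed $t$-dependence. In Eq.~\eqref{eq:residues} the separation and the signs are fixed at each $t$. As in a fit, these residues are the best description at finite energy and need not equal the limit $s\to\infty$.

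Finally, $f$ controls the error on observables that were not used. Let $O(w)$ be a Hermitian operator on the components of $F$, with eigenvalues in $[-1,1]$. Polarizations, spin-density matrix elements and line-reversal asymmetries are of this type. For $g>0$,
\begin{equation}\label{eq:obs}
\left|\frac{\av{F^\dagger OF}}{S}-\frac{\av{C_*^\dagger OC_*}}{g^2}\right|\leq2\sqrt f\,,
\end{equation}
where the matrices are read as vectors. Indeed, the unit vectors $F/\sqrt S$ and $C_*/g$ have an overlap $\chi$ with $\Re\chi=g/\sqrt S$. The difference of the projectors on them has eigenvalues $\pm(1-|\chi|^2)^{1/2}$ on their span and vanishes on its complement. Its trace norm is therefore at most $2\sqrt f$.

\section{Unconstrained analysis}\label{sec:unconstrained}

We now drop the common trajectory and the pole form. Let $\mathcal M$ be any family of square-integrable model amplitudes, reduced as in Eq.~\eqref{eq:F}, and let
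\begin{equation}
D(X)=\inf_{H\in\mathcal M}\av{\nm{X-H}^2}^{1/2}\,.
\end{equation}
The triangle inequality and Eq.~\eqref{eq:parseval} give
\begin{equation}\label{eq:general}
D(F_L)-R_L\leq D(F)\leq D(F_L)+R_L\,.
\end{equation}
Both bounds are computed from $S$ and $c_0,\dots,c_L$, and both converge to $D(F)$. They remain valid if the integral in $D$ is restricted to an energy window.

The family $\mathcal M$ may consist of poles with independent trajectories, or of a single published fit. It may also consist of all products $\ba(w)\bb(w)^T$ of complex, energy-dependent vertices. Then $D(X)^2$ is the average of $\nm{X}^2$ minus the largest squared singular value of $X$~\cite{EY}. In this case Eq.~\eqref{eq:general} tests independent fragmentation without reference to Regge poles.

The price of a large $L$ is sensitivity to the input. Laplace's formula,
\begin{equation}
P_n(w)=\frac1\pi\int_0^\pi\left(w+\sqrt{w^2-1}\cos\phi\right)^n\dd\phi\,,
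\end{equation}
gives $|P_n|\leq(1+\sqrt2)^n$ for $|w|\leq1$. The error bound on $c_0$ in the next Section therefore holds for $c_n$ with an extra factor $\sqrt{2n+1}\,(1+\sqrt2)^n$.

For the observed breaking of EXD, $L=0$ is already a good approximation. Suppose that $F$ consists of two factorized poles at $\alpha\pm d$, with $\kappa Q$ common to all blocks. The two terms in Eq.~\eqref{eq:R} then carry factors $(-iq/Q)^{\pm d}$. Their averages are real, so $c_0\in\mathcal R$, and expansion in $d$ gives
\begin{equation}
f=d^2\left(\frac{\pi^2}{4}+\operatorname{Var}\ln|q|\right)+O(d^3)\,.
\end{equation}
Here $|q|=Q\cosh\ln|w|$. The variable $\ln|w|$ has unit variance and $\ln\cosh$ has slope at most one in magnitude, so $\operatorname{Var}\ln|q|\leq1$. The unconstrained trajectories of Ref.~\cite{Nys} have $|d|\leq0.065$ for $-t\leq0.5\gev^2$. To leading order, their splitting contributes less than $0.015$ to $f$.

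\section{Uncertainties and kinematic reach}\label{sec:reach}

Analytic continuation is in general unstable, but Eq.~\eqref{eq:main} is stable. We discuss one reaction. For several, the bounds on the blocks of $c_0$ add in quadrature.

Suppose that the low-energy input $\tilde F$ obeys $\nm{\tilde F-F}\leq\epsilon\sqrt S$ on $(-N,N)$.\footnote{The bound is only needed on average with respect to $|\dd w|$. Errors on Born couplings propagate linearly through Eq.~\eqref{eq:cn} and are to be added. The input includes the relative signs of the different reactions, and it should not have been derived from the Regge model under test.} The image of this interval in the $w$ plane has length $2K$ (Appendix~\ref{app:kin}), where
\begin{equation}\label{eq:K}
K=\frac\pi2+1-\varrho_0\,,\qquad\varrho_0=\sqrt{\frac{N-1}{N+1}}\geq1-\frac1N\,.
\end{equation}
Hence $\nm{\tilde c_0-c_0}\leq K\epsilon\sqrt S$. Now $g$ is the maximum of $\Re\tr(C^\dagger c_0)$ over $C\in\mathcal R$ with $\nm{C}=1$. It changes by at most $\nm{\tilde c_0-c_0}$, and so
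\begin{equation}\label{eq:stab}
\left|\sqrt{1-f}-\frac{\tilde g}{\sqrt S}\right|\leq K\epsilon\,.
\end{equation}
An error in the normalization of the cross section only rescales $S$.

Two limitations of real data add small terms to Eq.~\eqref{eq:stab}. First, in the unphysical interval $|z|<1$ one usually knows only the absorptive parts. Appendix~\ref{app:gap} gives a sum rule that needs nothing else there. It adds $(N+Q)^{-2}$ to the right-hand side and changes $K$ by $O(1/N)$.

Second, the data end at some $|w|=w_\Lambda>0$. One then defines $S$ and $f$ by averages over $w_\Lambda\leq|w|\leq1$. The proof of Eq.~\eqref{eq:main} is unchanged, with $c_0$ replaced by
\begin{equation}
\frac{1}{1-w_\Lambda}\left(c_0-\frac12\int_{-w_\Lambda}^{w_\Lambda}F\,\dd w\right).
\end{equation}
If $\nm{F}\leq k\sqrt S\,(w_\Lambda/|w|)^{\nu}$ beyond the data, with $\nu<1$, the last term in the bracket has norm at most $k\,w_\Lambda\sqrt S/(1-\nu)$. This is an assumption on the size of the cross section only. In this form (ii) is needed only with $\gamma<\alpha+1$.

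We can now ask how far in energy the test reaches. The region $|z|\geq z_0$ corresponds to $|w|\leq w_0$, with $w_0\simeq N/2z_0$ for $z_0\gg N\gg1$. Let $S(w_0)$ and $f(w_0)$ be defined by averages over this region. The integrand in Eq.~\eqref{eq:fdef} is non-negative, so
\begin{equation}\label{eq:window}
f(w_0)\leq\frac{S-g^2}{w_0\,S(w_0)}\,.
\end{equation}

The factor $1/w_0$ cannot be avoided. Suppose that the data look like those of a pole $C\in\mathcal R$, $C\neq0$. Precisely, consider all amplitudes obeying (i), (ii) and
\begin{align}\label{eq:class}
\nm{F}&=\nm{C}&&\text{for }|z|>N\,,\nonumber\\
\nm{F-C}&\leq\epsilon\nm{C}&&\text{for }|z|<N\,.
\end{align}
Let $f_{\max}$ be the supremum of $f(w_0)$ over this class. Then
\begin{equation}\label{eq:reach}
1-\left(1-2y\operatorname{arccot}y\right)^2\leq f_{\max}\leq\frac{2K\epsilon}{w_0}\,,
\end{equation}
where $y=\varrho_0\epsilon/2w_0$. For the upper bound, Eq.~\eqref{eq:dist} with $S=\nm{C}^2$ gives
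\begin{equation}\label{eq:upper}
\av{\nm{F-C}^2}=2\Re\tr C^\dagger(C-c_0)\leq2K\epsilon\nm{C}^2\,,
\end{equation}
and restriction to the window costs at most $1/w_0$. The lower bound is attained by an amplitude constructed in Appendix~\ref{app:extremal}. For small $y$ it equals $\pi\varrho_0\epsilon/w_0+O(y^2)$. The two bounds therefore agree at leading order,
\begin{equation}\label{eq:law}
f_{\max}=\frac{\pi\epsilon}{w_0}\left[1+O\Big(\frac1N\Big)+O\Big(\frac{\epsilon}{w_0}\Big)\right].
\end{equation}
For a PWA ending at a high beam momentum $p_{\max}$ and a window starting at $p_0\gg p_{\max}$, this is $f_{\max}\simeq2\pi\epsilon\,p_0/p_{\max}$. For $w_0\leq\varrho_0\epsilon$ one has $f_{\max}=1$.

The extremal amplitude has the same spin observables as the pole at all $|z|>N$. No method based on analyticity and crossing can therefore improve Eq.~\eqref{eq:law}, even with complete high-energy polarization data for the reaction.

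\begin{table}[tb]
\caption{Lower and upper bounds on $f_{\max}$ from Eq.~\eqref{eq:reach}, for $N=6$. The energies refer to $\pi^-p\to\pi^0n$ at $t=-0.3\gev^2$. The entries give the resolving power for an assumed $\epsilon$ and are not measured values.\label{tab:reach}}
\begin{tabular}{|c|c|c|}
\hline
$\epsilon$ & above $2\gev$ ($w_0=1$) & above $5\gev$ ($w_0=0.2$)\\
\hline\hline
$1\%$ & $2.6$--$3.5\%$ & $12$--$18\%$\\
$2\%$ & $5.2$--$7.0\%$ & $24$--$35\%$\\
$5\%$ & $12$--$18\%$ & $52$--$87\%$\\
\hline
\end{tabular}
\end{table}

As an illustration, take $\pi^-p\to\pi^0n$ at $t=-0.3\gev^2$, with the cutoff $E_{\rm lab}=2\gev$ of Ref.~\cite{Mathieu15}. Then $N\simeq6.0$, $K\simeq1.73$ and $(N+Q)^{-2}\simeq0.007$. Cross sections are available up to $200\gev$~\cite{Barnes}, which gives $w_\Lambda\simeq0.005$. Table~\ref{tab:reach} lists the bounds~\eqref{eq:reach}. In the range $\plab\geq5\gev$ of Ref.~\cite{Nys}, agreement at the $2\%$ level implies $f(w_0)<1/2$, whereas agreement at the $5\%$ level does not.

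Both inputs are indispensable. Appendix~\ref{app:extremal} shows that cross sections alone are compatible with every value of $f$ between $0$ and $1$. It also shows that low-energy amplitudes alone, known to any nonzero error, allow $f$ arbitrarily close to $1$.

\section{Conclusions}\label{sec:conclusions}

We have replaced the qualitative criterion for factorization of Ref.~\cite{Nys} by an exact one. Under the usual analyticity and growth assumptions, Eq.~\eqref{eq:main} gives the fraction of the averaged cross section that factorized vector and tensor poles miss. Equation~\eqref{eq:residues} gives their best residues, generically uniquely, without SU(3) or a model for the $t$-dependence. The result is stable against errors in the input, and its reach in energy is optimal in the sense of Eq.~\eqref{eq:law}.

We have not evaluated the low-energy integrals. We therefore quote no new residues, and we neither confirm nor revise the $t$ ranges of Ref.~\cite{Nys}. The method requires a PWA and high-energy cross sections for both members of a line-reversed pair, unless a symmetry relates them. This makes $\pi^-p\to\pi^0n$ and $\pi^-p\to\eta n$ the natural first applications, and excludes $K^-p\to\eta^{(\prime)}\Lambda$ at present. For unstable final states, assumption (i) relies on the narrow-width approximation. Unitarity and analyticity in $t$ have not been used, and they could strengthen the bounds.

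\appendix

\section{Kinematics and conventions}\label{app:kin}

The $t$-channel helicity amplitudes have the form~\cite{CMN,Collins}
\begin{equation}\label{eq:half}
G_j=(z-1)^{l_j/2}(z+1)^{l'_j/2}\,\hat G_j\,.
\end{equation}
The integers $l_j,l_j'$ equal $|\lambda\mp\lambda'|$ in some order, where $\lambda,\lambda'$ are the net helicities at the two vertices. The function $\hat G_j$ has no kinematic singularities in $s$. Constant phases are chosen so that the crossing matrix is real for $z>1$. Then $\hat G_j$ is real analytic and $\Im\hat G_j$ is its absorptive part. The prefactor in Eq.~\eqref{eq:half} is holomorphic for $\Im z>0$, so it need not be removed in (i).

Both $q$ and $r$ map the upper half plane into itself. Thus $\Re(-iq)>0$, and the principal power in Eq.~\eqref{eq:F} is holomorphic and nonzero. It also follows that $\Im w<0$. From $q^2-r^2=Q^2$ we obtain
\begin{equation}
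w=\frac{q-r}{Q}\,,\qquad q=\frac Q2\left(w+\frac1w\right),
\end{equation}
so that $\Im q>0$ implies $|w|<1$.

For $1<|z|<N$ we have $w=e^{-i\theta}$ with $q=Q\cos\theta$. For $|z|<1$ we have $w=-i\varrho$ with
\begin{equation}
\varrho=\frac{Q}{\sqrt{N^2-z^2}+\sqrt{1-z^2}}\,,
\end{equation}
which increases with $|z|$ from $\varrho_0$ to $1$. The image of $(-N,N)$ is thus a unit semicircle together with a radial segment traversed twice. Its length is $\pi+2(1-\varrho_0)=2K$. The lowest sum rule reads
\begin{equation}
c_0=\frac i2\int_0^\pi e^{-i\theta}F\,\dd\theta-\frac i2\int_{\varrho_0}^1\left[F(z)-F(-z)\right]\dd\varrho\,,
\end{equation}
with $0<z<1$ in the second term. For $F=C$ the first term gives $C$ and the second vanishes, as required.

\section{The unphysical region}\label{app:gap}

Let $v=q/z$ and $\bar v=(N+Q)/2N$. The function $v$ is holomorphic in the upper half plane and tends to $1$ at infinity. The derivation of Eq.~\eqref{eq:cn} then also gives
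\begin{equation}\label{eq:vrule}
\frac{\av{vF}}{\bar v}=\frac{1}{2\bar v}\int_{-N}^NF\,v\,w'\,\dd z\,,\qquad vw'=-\frac wr\,.
\end{equation}
For $|z|\geq N$ we have $Q/N\leq v\leq1$, and so
\begin{equation}
\left|\frac{v}{\bar v}-1\right|\leq\frac{N-Q}{N+Q}=\frac1{(N+Q)^2}\,.
\end{equation}

For $|z|<1$, $F_j$ equals $i^{l_j}\hat G_j$ times a positive function. In this interval $w'$ is imaginary and $vw'$ is real. One of $\Re(F_jw')$ and $\Re(F_jvw')$ therefore involves only $\Im\hat G_j$, and the same holds for the imaginary parts. Define $c_0'$ by using, for each real component, whichever of Eqs.~\eqref{eq:cn} and~\eqref{eq:vrule} has this property. The nonzero components of $c_0'-c_0$ are components of $\av{(v/\bar v-1)F}$. The Schwarz inequality gives
\begin{equation}
\nm{c_0'-c_0}\leq\frac{\sqrt S}{(N+Q)^2}\,.
\end{equation}

It remains to propagate the input errors to $c_0'$. For $1<|z|<N$ we have $0\leq v/\bar v\leq1$, so this region contributes at most $\pi/2$ to $K$, as before. For $|z|<1$ we use $1+|v|^2=z^{-2}$. The two kernels, added in quadrature, are then bounded by
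\begin{equation}
\frac{|w'|}{\bar v\,|z|}\leq\frac{1}{\bar v\,Q\sqrt{1-z^2}}\,.
\end{equation}
Integration shows that $K$ may be replaced by $\frac\pi2[1+1/(\bar vQ)]$.

\section{Extremal amplitudes}\label{app:extremal}

We consider $F=BC$, where $C\in\mathcal R$ is nonzero and $B$ is a bounded holomorphic scalar function in the upper half plane. Each $B$ below is real for $|z|<1$ and obeys $B(-z^*)=B(z)^*$. Multiplication by $B$ therefore preserves (i), (ii), real analyticity and signature. The average $b$ of $B$ over any window $|w|\leq w_0$ is real, so $bC\in\mathcal R$ is the closest pole amplitude. If $|B|=1$ in the window, it follows that
\begin{equation}\label{eq:fb}
f(w_0)=1-b^2\,.
\end{equation}
The first two examples use Blaschke factors, the standard ambiguity in recovering a phase from a modulus~\cite{Duren}.

For the lower bound in Eq.~\eqref{eq:reach}, take
\begin{equation}
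B=\frac{w+i\eta}{w-i\eta}\,,\qquad0<\eta\leq\frac{\varrho_0\epsilon}{2}\,.
\end{equation}
It has unit modulus for $|z|>N$. For $|z|<N$ we have $\Im w\leq0$ and $|w|\geq\varrho_0$, so $|B-1|\leq2\eta/\varrho_0\leq\epsilon$. The conditions~\eqref{eq:class} are thus met. With $y=\eta/w_0$,
\begin{equation}
b=\frac1{w_0}\int_0^{w_0}\frac{w^2-\eta^2}{w^2+\eta^2}\,\dd w=1-2y\operatorname{arccot}y\,.
\end{equation}
The largest allowed $\eta$ gives Eq.~\eqref{eq:reach}. Furthermore, $b\to1$ as $y\to0$, while $b=1-\arctan2<0$ at $y=1/2$. If $w_0\leq\varrho_0\epsilon$, some allowed $\eta$ gives $b=0$, and so $f_{\max}=1$.

Neither side of Eq.~\eqref{eq:reach} depends essentially on the absence of resonance structure. Equation~\eqref{eq:upper} uses the low-energy condition only through $\nm{c_0-C}\leq K\epsilon\nm{C}$. Conversely, let $F$ be any amplitude, with fraction $f_1$ in the window. Then $BF$ has the same high-energy observables and differs from $F$ by at most $\epsilon\nm{F}$ at low energies. By the triangle inequality, its fraction $f_2$ obeys
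\begin{equation}
\sqrt{f_2}\geq\sqrt{(1-f_1)(1-b^2)}-\sqrt{f_1}\,.
\end{equation}

To see that cross sections alone give no upper bound, take $B=(q-iM)/(q+iM)$ with $M>0$. It has unit modulus in both physical regions. It therefore changes no differential cross section or spin observable at this $t$, at any energy. Its average $b=\av{(q^2-M^2)/(q^2+M^2)}$ runs continuously from $1$ to $-1$ as $M$ increases. By Eq.~\eqref{eq:fb}, $f$ takes every value in $(0,1]$.

To see that low-energy amplitudes alone give no upper bound, take $B=1+i\varrho_0\epsilon/(w-i\eta)$. Then $|B-1|\leq\epsilon$ for $|z|<N$, and so $g\leq\nm{c_0}\leq(1+K\epsilon)\nm{C}$. As $\eta\to0^+$, $S$ diverges like $1/\eta$, and $f\to1$.

\section{Pion-nucleon charge exchange}\label{app:piN}

Let $m$ and $\mu$ be the nucleon and pion masses. Then
\begin{equation}
z=\frac{s-u}{\sqrt{(4m^2-t)(4\mu^2-t)}}\,.
\end{equation}
Parity leaves two independent amplitudes. In terms of the standard isovector amplitudes~\cite{Mathieu15} they are, up to constant signs,
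\begin{subequations}
\begin{align}
G_1&=\sqrt{2(4m^2-t)}\;A'^{(-)}\,,\\
G_2&=\sqrt{-t(4\mu^2-t)/2}\;q\,B^{(-)}\,.
\end{align}
\end{subequations}
Each occurs twice in $G$. We drop this common factor, which cancels in $f$. Crossing gives $F(-z^*)=-F(z)^*$, so $c_0$ is imaginary and only $z>0$ is needed. The meson vertex has a single helicity state, so every such $c_0$ is a factorized $\rho$ residue. The prescription of Appendix~\ref{app:gap} gives $c_0'=i(I_1,I_2)$, with
\begin{subequations}
\begin{align}
I_1&=-\frac1{\bar v}\Im\int_0^N\frac{w}{r}\,\frac{G_1}{(-i\kappa q)^\alpha}\,\dd z\,,\\
I_2&=-\Im\int_0^N\frac{z\,w}{q\,r}\,\frac{G_2}{(-i\kappa q)^\alpha}\,\dd z\,.
\end{align}
\end{subequations}
For $z<1$ these contain only $\Im A'^{(-)}$ and $\Im B^{(-)}$, including the nucleon pole. The cross section enters through
\begin{equation}
S=64\pi m^2\int_N^\infty\frac{z\,w}{q\,r}\,\frac{\plab^2}{(\kappa q)^{2\alpha}}\,\frac{\dd\sigma}{\dd t}\,\dd z\,.
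\end{equation}
The fraction of the reaction not described by the $\rho$ pole then obeys
\begin{equation}
\left|\sqrt{1-f}-\sqrt{\frac{I_1^2+I_2^2}{S}}\right|\leq\frac1{(N+Q)^2}\,.
\end{equation}

\begin{thebibliography}{99}
\bibitem{Collins} P.~D.~B.~Collins, {\it An Introduction to Regge Theory and High Energy Physics} (Cambridge University Press, 1977).
\bibitem{Nys} J.~Nys {\it et al.} (JPAC), Phys. Rev. D {\bf 98}, 034020 (2018), arXiv:1806.01891.
\bibitem{Shastry} V.~Shastry {\it et al.} (JPAC), arXiv:2604.22719.
\bibitem{Mathieu26} V.~Mathieu, arXiv:2609.35045.
\bibitem{DHS} R.~Dolen, D.~Horn, and C.~Schmid, Phys. Rev. {\bf 166}, 1768 (1968).
\bibitem{LiuOkubo} Y.-C.~Liu and S.~Okubo, Phys. Rev. Lett. {\bf 19}, 190 (1967).
\bibitem{Olsson} M.~G.~Olsson, Phys. Lett. B {\bf 26}, 310 (1968).
\bibitem{BargerPhillips} V.~Barger and R.~J.~N.~Phillips, Phys. Rev. {\bf 187}, 2210 (1969).
\bibitem{Mathieu15} V.~Mathieu {\it et al.} (JPAC), Phys. Rev. D {\bf 92}, 074004 (2015), arXiv:1506.01764.
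\bibitem{Pietarinen} E.~Pietarinen, Nucl. Phys. B {\bf 107}, 21 (1976).
\bibitem{Savit} R.~Savit, {\it Sum rules and bounds on scattering amplitudes}, SLAC-PUB-1065 (1972).
\bibitem{CGP} I.~Caprini, M.~Golterman, and S.~Peris, Phys. Rev. D {\bf 90}, 033008 (2014), arXiv:1407.2577.
\bibitem{CutkoskyDeo} R.~E.~Cutkosky and B.~B.~Deo, Phys. Rev. {\bf 174}, 1859 (1968).
\bibitem{EY} C.~Eckart and G.~Young, Psychometrika {\bf 1}, 211 (1936).
\bibitem{Okubo} S.~Okubo, Phys. Rev. D {\bf 3}, 2807 (1971).
\bibitem{BGL} C.~G.~Boyd, B.~Grinstein, and R.~F.~Lebed, Phys. Rev. Lett. {\bf 74}, 4603 (1995).
\bibitem{BLS} L.~Baratchart, J.~Leblond, and F.~Seyfert, Sb. Math. {\bf 209}, 922 (2018).
\bibitem{TW} T.~L.~Trueman and G.~C.~Wick, Ann. Phys. (N.Y.) {\bf 26}, 322 (1964).
\bibitem{Barnes} A.~V.~Barnes {\it et al.}, Phys. Rev. Lett. {\bf 37}, 76 (1976).
\bibitem{CMN} G.~Cohen-Tannoudji, A.~Morel, and H.~Navelet, Ann. Phys. (N.Y.) {\bf 46}, 239 (1968).
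\bibitem{Duren} P.~L.~Duren, {\it Theory of $H^p$ Spaces} (Academic Press, 1970).
\end{thebibliography}

\end{document}
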